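\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title[Fast rays and the strong Viterbo conjecture]{Fast rays in the projective plane\\ and the strong Viterbo conjecture\\ with quaternionic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all normalized symplectic capacities coincide on convex bodies in $\R^4$ that are invariant under the quaternion group of order eight. This answers a question of Chaidez and Tanny. A reversible Finsler metric on $\RP^2$ with systole $\ell$ determines a star-shaped domain in $\R^4$, and we show that every ball of capacity less than $4\ell$ embeds symplectically into it. If the domain is dynamically convex, then it embeds into the cylinder of capacity $4\ell$. Both embeddings are built from one closed geodesic. The second comes from fast finite-energy planes asymptotic to its lift, and the first from the fastest geodesic rays issuing from it.
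\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Our purpose is to compute the Gromov width of a class of convex bodies in $\R^4$ which have only finitely many symmetries. Equip $\R^4=\C^2$ with its standard symplectic form and set
\[
 B(a)=\{\pi|z_1|^2+\pi|z_2|^2\le a\},\qquad Z(a)=\{\pi|z_1|^2\le a\}.
\]
We write $X\hookrightarrow Y$ if there is a symplectic embedding of $X$ into $Y$.

\begin{defn}
A normalized capacity assigns to every $X\subset\R^4$ a number $c(X)\in[0,+\infty]$ in such a way that:
\begin{enumerate}
 \item $c(X)\le c(Y)$ if $X\hookrightarrow Y$, and $c(rX)=r^2c(X)$ for $r>0$.
 \item $c(B(a))=c(Z(a))=a$.
\end{enumerate}
\end{defn}

Every normalized capacity lies between the Gromov width and the cylindrical capacity
\[
 c_B(X)=\sup\{a: B(a)\hookrightarrow X\},\qquad c_Z(X)=\inf\{a: X\hookrightarrow Z(a)\}.
\]
The strong Viterbo conjecture asserts that $c_B=c_Z$ on convex bodies. One half of the picture is understood. Let $c_{EHZ}(X)$ denote the least action of a generalized closed characteristic on the boundary of the convex body $X$.

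\begin{theorem}[Abbondandolo, Edtmair and Kang \cite{AEK}]
Every convex body $X\subset\R^4$ satisfies $c_Z(X)=c_{EHZ}(X)$.
\end{theorem}

The other half fails in general. Haim-Kislev and Ostrover \cite{HKO} found a convex body violating Viterbo's inequality $c_{EHZ}(X)^2\le2\,\mathrm{vol}(X)$ from \cite{Vi}, and for such a body $c_B<c_{EHZ}$. On the positive side, $c_B=c_Z$ is known for monotone toric domains and for convex bodies invariant under the Hopf circle action \cite{GHR}, see also \cite{MRV}. It is also known for domains that are smoothly close to the ball \cite{Ed,ABE}.

Consider now the quaternion group $Q$, of order eight, generated by
\[
 (z_1,z_2)\mapsto(iz_1,iz_2)\qquad\text{and}\qquad(z_1,z_2)\mapsto(-\bar z_2,\bar z_1).
\]
The first map is symplectic and the second is anti-symplectic.

\begin{theorem}[Chaidez and Tanny \cite{CT}]\label{thmCT}
Every $Q$-invariant convex body $X\subset\R^4$ satisfies $c_{EHZ}(X)^2\le2\,\mathrm{vol}(X)$.
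\end{theorem}

In the same paper, under the name of Capacity Conjecture, they ask whether $c_B=c_{EHZ}$ for these bodies. Our main result says that this is so.

\begin{theorem}\label{thmA}
Let $X\subset\R^4$ be a $Q$-invariant convex body. Then
\[
 c_B(X)=c_{EHZ}(X)=c_Z(X).
\]
In particular, all normalized capacities take the same value on $X$.
\end{theorem}

No smoothness is assumed. Theorem~\ref{thmA} contains Theorem~\ref{thmCT}, since symplectic embeddings preserve volume.

Theorem~\ref{thmA} follows from a more general statement. There is a double covering $\Pi:\R^4\setminus\{0\}\to T^*S^2\setminus0$ preserving the Liouville forms, see Subsection~\ref{covering}. If $F$ is a Finsler metric on $S^2$ with unit codisk bundle $D_F$, then
\[
 X_F:=\{0\}\cup\Pi^{-1}(D_F\setminus0)
\]
is a smooth star-shaped domain. A metric on $\RP^2$ will be identified with its lift to $S^2$, and its systole is the least length of a non-contractible loop. As observed in \cite{CT}, every smooth $Q$-invariant convex body is $X_F$ for some reversible metric $F$ on $\RP^2$. The domains $X_F$ need not be convex. Following \cite{HWZ}, we call $X_F$ dynamically convex if every closed characteristic on its boundary has Conley-Zehnder index at least $3$.

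\begin{theorem}\label{thmB}
Let $F$ be a reversible Finsler metric on $\RP^2$ with systole $\ell$.
\begin{enumerate}
 \item $B(a)\hookrightarrow X_F$ for every $a<4\ell$.
 \item If $X_F$ is dynamically convex then $X_F\hookrightarrow Z(4\ell)$. In this case every normalized capacity of $X_F$ equals $4\ell$.
\end{enumerate}
\end{theorem}

The volume of $X_F$ is $4\pi$ times the Holmes-Thompson area of $(\RP^2,F)$. So comparing volumes in (1) gives back Ivanov's Finsler version $\mathrm{area}\ge2\ell^2/\pi$ of Pu's inequality \cite{Iv}. Assertion (1) says that this inequality is always realized by a symplectic embedding.

Harris and Paternain \cite{HP} proved that $X_F$ is dynamically convex when $F$ is reversible and its flag curvature is strictly $1/4$-pinched. This yields the following consequence.

\begin{cor}
If the flag curvature of a reversible Finsler metric $F$ on $\RP^2$ takes values in $(1/4,1]$, then every normalized capacity of $X_F$ is four times the systole of $F$.
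\end{cor}

Let us explain the method. Hryniewicz's idea in \cite{H1} is to discard most of the pseudo-holomorphic planes asymptotic to a periodic orbit and to keep only the fast ones. Fast planes cannot break and do not cross each other. They therefore form a circle, which provides coordinates on the complement of the orbit. Both of our embeddings are built from the orbit given by a shortest non-contractible geodesic $P$.

For assertion (2) we use the fast planes themselves, together with a theorem of Edtmair \cite{Ed}. For uniformly convex bodies this half is already contained in \cite{AEK} and \cite{CT}.

For assertion (1), which is the new part, we work with the Hamilton-Jacobi equation, and no holomorphic curve appears. Among the geodesics leaving a point $P(s)$ we keep only those which arrive first. Again they cannot break and do not cross, and as $s$ varies they form a circle of Lagrangian graphs. The cyclic ordering of the gradients of such distance functions is the basis of Ivanov's filling theorem \cite{Iv}, see also \cite{BI}, where it is used to estimate areas. What we add is that the circle of graphs can be smoothed without losing this order. After smoothing it sweeps out a hypersurface whose characteristic flow is \emph{completely integrable}, whatever the geodesic flow of $F$ may be. The ball is then found in action-angle coordinates, as was done for the round sphere by Ferreira and Ramos \cite{FR}.

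We do not address the conjectures of \cite{CT} on non-smooth bodies achieving equality in Theorem~\ref{thmCT}.

\medskip

\noindent{\bf Organization of the article.} In Section~\ref{outline} we construct the embedding into the cylinder, state the three results that produce the ball, and deduce Theorems~\ref{thmA} and~\ref{thmB}. Section~\ref{basics} collects the background material. The circle of graphs is constructed in Section~\ref{rays} and the integrable domain in Section~\ref{integrable}. The ball is embedded in Section~\ref{ball}.

\section{Outline of main arguments}\label{outline}

Finsler metrics are assumed to be smooth and strongly convex away from the zero section. We write $d_F$ for the distance, $\lambda$ for the canonical $1$-form of $T^*S^2$, and $\T=\R/2\pi\Z$. For $\theta$ in a circle $\R/L\Z$ we denote by $|\theta|$ its distance to $0$.

\begin{defn}
An isometric circle of length $2\ell$ for a reversible metric $F$ on $S^2$ is a map $P:\R/2\ell\Z\to S^2$ such that $d_F(P(s),P(t))=|s-t|$ for all $s,t$.
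\end{defn}

An isometric circle is an embedded closed geodesic. By Lemma~\ref{circle}, a reversible metric on $\RP^2$ with systole $\ell$ lifts to a metric having an isometric circle of length $2\ell$.

\subsection{Embedding into the cylinder}

We need two known results. The first is proved with fast planes, in \cite{H1} for non-degenerate forms and in \cite[Theorem 1.7]{H2} in general. The boundary regularity called $\partial$-strong is established in \cite[Section 2.3]{FH}.

\begin{theorem}[Hryniewicz]\label{fastplanes}
On the boundary of a dynamically convex star-shaped domain in $\R^4$, every unknotted closed characteristic with self-linking number $-1$ bounds a $\partial$-strong disk-like global surface of section.
\end{theorem}

\begin{theorem}[Edtmair {\cite[Theorem 1.3]{Ed}}]\label{edtmair}
Let $X\subset\R^4$ be a smooth star-shaped domain. If a closed characteristic of action $a$ bounds a $\partial$-strong disk-like global surface of section in $\partial X$, then $X\hookrightarrow Z(a)$.
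\end{theorem}

\begin{propn}\label{cylinder}
If $F$ has an embedded closed geodesic $P\subset S^2$ of length $2\ell$ and $X_F$ is dynamically convex, then $X_F\hookrightarrow Z(4\ell)$.
\end{propn}

\begin{proof}
The Legendre transform of $\dot P$ is a closed characteristic of $\partial D_F$ with action $2\ell$. Let $\gamma\subset\partial X_F$ be its preimage under $\Pi$.

Choose an isotopy $P_\tau$ from $P$ to a great circle, and a path of Finsler metrics $F_\tau$ from $F$ to the round metric. The $F_\tau$-Legendre transforms of $\dot P_\tau$ form an isotopy of knots in $(T^*S^2\setminus0)/\R_+$. These knots are transverse to the contact structure, since $\lambda$ is positive along them. Taking preimages we obtain a transverse isotopy from $\gamma$ to a Hopf circle.

Hence $\gamma$ is connected, unknotted and has self-linking number $-1$, and its action is $4\ell$. Now apply Theorems~\ref{fastplanes} and~\ref{edtmair}.
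\end{proof}

Note that nothing had to be known about the index of $\gamma$, or about its action being minimal. This is what fast planes were designed for.

\subsection{A circle of Lagrangian graphs}\label{outlinerays}

In this subsection and in the next, $F$ is a reversible metric on $S^2$ with an isometric circle $P$ of length $2\pi$. We fix $0<\eps<1/100$ and set
\[
 W:=\text{interior of }D_{(1+\eps)^2F}\subset T^*S^2.
\]
An \emph{oval} in a plane is a smooth simple closed curve $c:\T\to\R^2$ such that $\det(c',c'')$ never vanishes.

\begin{theorem}\label{graphs}
There exist $0<\eta\le\eps/3$, coordinates $(t,y)\in\T\times[-2\eta,2\eta]$ on a neighborhood of $P$ with $P(t)=(t,0)$, and a smooth function $(s,x)\mapsto u_s(x)$ on $\T\times(S^2\setminus P)$, with the following properties.
\begin{enumerate}
 \item For each $x\notin P$ the curve $s\mapsto du_s(x)$ is an oval in $W\cap T_x^*S^2$.
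 \item For $0<|y|\le2\eta$ we have $u_s(t,y)=U(t-s,|y|)$, where $U$ satisfies
 \[
  \big|U(\theta,y)-|\theta|\big|\le2\eps .
 \]
 \item For $|y|\le2\eta$ the disk $\{p_t^2+p_y^2\le1\}$ is contained in $W$. If in addition $y\ne0$, this disk contains the oval.
\end{enumerate}
\end{theorem}

The function $u_s$ is a smoothing of the distance from $P(s)$, for a metric which is flat near $P$. The proof is given in Section~\ref{rays}.

\subsection{An integrable domain}

Property (1) says that the graphs of the $du_s$ foliate a hypersurface over each hemisphere. We will see that $\partial_su_s$ is then, up to an additive normalization, a first integral of its characteristic flow. By (2) this integral agrees near $P$ with the momentum $p_t$, up to sign, so the two hemispheres can be joined.

\begin{theorem}\label{tori}
There exist an exact $1$-form $b$ on $S^2$, and smooth functions $H>0$ and $J$ on $T^*S^2\setminus0$, which Poisson commute, are positively homogeneous of degree one, and have the following properties.
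\begin{enumerate}
 \item If $p=0$ or $H(x,p)\le1$, then $(x,p+b_x)\in W$.
 \item For $|j|<1-2\eps$ the set $L_j=\{H=1,\ J=j\}$ is a regular level of $(H,J)$ and is a torus.
 \item $H_1(L_j)$ has a basis $\alpha_j,\beta_j$ depending continuously on $j$, such that $\alpha_j$ is non-contractible and $\beta_j$ is contractible in $T^*S^2\setminus0$, and
 \[
  \int_{\alpha_j}\lambda=2\pi j,\qquad\Big|\int_{\beta_j}\lambda-2\pi(1-j)\Big|\le10\eps.
 \]
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{integrable}. Up to the error $10\eps$, these are the periods of the invariant tori of the round sphere.

\subsection{Embedding the ball}

In Section~\ref{ball} we deduce from Theorem~\ref{tori} the following statement, in which no antipodal symmetry is assumed.

\begin{theorem}\label{thmball}
Let $F$ be a reversible Finsler metric on $S^2$ with an isometric circle of length $2\ell$. Then $B(a)\hookrightarrow X_F$ for every $a<4\ell$.
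\end{theorem}

\subsection{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}

Theorem~\ref{thmB} follows from Lemma~\ref{circle}, Theorem~\ref{thmball} and Proposition~\ref{cylinder}.

We turn to Theorem~\ref{thmA}. Suppose first that $X$ is smooth and that its boundary has positive curvature. Then $X=X_F$ for a reversible metric $F$ on $\RP^2$, by Lemma~\ref{bodies}. Moreover $X$ is dynamically convex, by \cite[Theorem 3.4]{HWZ}. Theorem~\ref{thmB} gives $c_B(X)=c_Z(X)$.

Now let $X$ be any $Q$-invariant convex body. It contains $0$ in its interior, because $-1\in Q$. Approximate the square of its gauge function by $2$-homogeneous functions which are smooth and have positive definite Hessian away from $0$, and average these over $Q$. For every $\delta>0$ this produces a $Q$-invariant body $X'$, of the kind just treated, with $(1-\delta)X\subset X'\subset(1+\delta)X$. Hence
\[
 (1-\delta)^2c_Z(X)\le c_Z(X')=c_B(X')\le(1+\delta)^2c_B(X).
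\]
Letting $\delta\to0$ we get $c_B(X)=c_Z(X)$. Finally, on convex bodies $c_{EHZ}$ is the value of a normalized capacity, namely that of Hofer and Zehnder. The proof is complete.

\section{Basic definitions and facts}\label{basics}

\subsection{The quaternionic covering}\label{covering}

The material of this subsection is taken from \cite{HP,CT}. We include the computations in order to fix the constants.

Identify $(z_1,z_2)\in\C^2$ with the quaternion $q=z_1+\jj z_2\in\Hq$. The generators of $Q$ become right multiplication by $\ii$ and by $\jj$, and the standard Liouville form is $\lambda_0(q)\cdot v=\frac12\langle q\ii,v\rangle$. Let $S^2$ be the unit sphere of imaginary quaternions, identify $T^*S^2$ with $TS^2$ by the round metric, and put
\[
 \Pi(q)=(x,p)=\Big(\frac{q\jj\bar q}{|q|^2},\ \frac{q\kk\bar q}{4}\Big).
\]
This is a double covering $\Hq\setminus\{0\}\to T^*S^2\setminus0$ with deck transformation $q\mapsto-q$. In particular it is the universal covering.

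The differential of $x$ sends the vectors $q$, $q\ii$, $q\jj$, $q\kk$ to
\[
 0,\qquad 2q\kk\bar q/|q|^2,\qquad 0,\qquad -2q\ii\bar q/|q|^2
\]
respectively. Pairing with $p$ gives $\Pi^*\lambda=\lambda_0$. One also checks that
\begin{equation}\label{equivariance}
 \Pi(q\ii)=(-x,-p),\qquad\Pi(q\jj)=(x,-p),\qquad X_{rF}=\sqrt r\,X_F\quad(r>0).
\end{equation}

\begin{lemma}\label{bodies}
Every smooth $Q$-invariant convex body $X$ is equal to $X_F$ for a reversible Finsler metric $F$ on $S^2$ invariant under the antipodal map.
\end{lemma}

\begin{proof}
Let $|q|=1$. The preimage of the punctured fiber over $q\jj\bar q$ is the set of points $q\zeta$ with $0\ne\zeta\in\R+\R\jj\simeq\C$. On it $\Pi$ is the squaring map, because $p(q\zeta)=\frac14q\zeta^2\kk\bar q$.

The boundary of $X$ meets this plane in a smooth centrally symmetric convex curve $\zeta(\theta)$, which we orient counterclockwise. The function $\arg\zeta$ has positive derivative and $\arg\zeta'$ is non-decreasing. Hence both $\arg\zeta^2$ and $\arg(\zeta^2)'=\arg\zeta+\arg\zeta'$ have positive derivative. Each of them increases by $2\pi$ along half of the curve. So the image of the curve is an oval around $0$.

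These ovals bound the unit codisks of a Finsler metric $F$. Its symmetries follow from \eqref{equivariance}.
\end{proof}

\subsection{Isometric circles}

\begin{lemma}\label{circle}
A reversible Finsler metric on $\RP^2$ with systole $\ell$ lifts to a metric on $S^2$ having an isometric circle of length $2\ell$.
\end{lemma}

\begin{proof}
We have $\ell=\min_xd_F(x,-x)$. Take a unit speed arc $P:[0,\ell]\to S^2$ joining a pair of antipodal points, and extend it by $P(t+\ell)=-P(t)$. Every arc $P|_{[t,t+\ell]}$ has length $\ell$ and joins antipodal points, so it is minimizing. Then so are its subarcs and, by reversibility, the reversed subarcs.
\end{proof}

\subsection{Variation diminishing kernels}

The de la Vall\'ee Poussin kernels are the trigonometric polynomials
\[
 k_n(\theta)=c_n\cos^{2n}(\theta/2),\qquad n\ge1,
\]
normalized by $\int_\T k_n=1$. They are non-negative and form an approximate identity. We need the following special case of \cite[Theorem 1]{PS}.

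\begin{theorem}[P\'olya and Schoenberg]\label{polya}
Let $g:\T\to\R$ be bounded, measurable and almost everywhere non-zero. Suppose that $g$ changes sign at most twice around $\T$. Then $k_n*g$ has at most two zeros in $\T$, counted with multiplicity.
\end{theorem}

\begin{cor}\label{ovals}
Let $\Gamma$ be a plane region bounded by an oval, and let $p:\T\to\partial\Gamma$ be injective and cyclically monotone, but not necessarily continuous. Then $c=k_n*p$ is an oval contained in $\Gamma$.
\end{cor}

\begin{proof}
The inclusion holds by convexity of $\Gamma$. Let $A$ be a non-constant affine function. It vanishes at no more than two points of $\partial\Gamma$, so Theorem~\ref{polya} applies to $A\circ p$. Thus $A\circ c=k_n*(A\circ p)$ has at most two zeros, counted with multiplicity.

If $c'(s)$ and $c''(s)$ were linearly dependent, some $A\circ c$ would vanish to third order at $s$. If $c$ were not injective, some $A\circ c$ would have three distinct zeros. Both are excluded.
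\end{proof}

\subsection{Action-angle coordinates}

For an open set $\Omega\subset\R^2$ we equip $\Omega\times\R^2/\Z^2$ with the form $da_1\wedge d\varphi_1+da_2\wedge d\varphi_2$. The first statement below is the Arnold-Liouville theorem in the global form of \cite{Du}. For the second see \cite{Tr} or \cite{Sch}.

\begin{theorem}\label{actionangle}
Let $(M,d\lambda_0)$ be an exact symplectic $4$-manifold. Let $M\to O$ be a proper submersion onto a contractible open set $O\subset\R^2$ whose fibers are Lagrangian tori. Choose a continuously varying basis of the first homology of the fibers, and let $\Phi:O\to\R^2$ be given by the periods of $\lambda_0$ on this basis. Then $\Phi$ is a local diffeomorphism. If it is injective, then $M$ is symplectomorphic to $\Phi(O)\times\R^2/\Z^2$.
\end{theorem}

\begin{theorem}[Traynor]\label{traynor}
If $\Delta$ is a translate of $\{a_1>0,\ a_2>0,\ a_1+a_2<a'\}$, then $B(a)\hookrightarrow\Delta\times\R^2/\Z^2$ for every $a<a'$.
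\end{theorem}

\section{Fast rays}\label{rays}

In this section we prove Theorem~\ref{graphs}. The notation is that of Subsection~\ref{outlinerays}.

\subsection{A flat collar}

\begin{lemma}\label{collar}
There exist a reversible Finsler metric $G\le(1+\eps)F$ on $S^2$, a number $0<\eta\le\eps/3$, and coordinates $(t,y)\in\T\times[-3\eta,3\eta]$ on a neighborhood of $P$ with $P(t)=(t,0)$, such that on this neighborhood $G^2=dt^2+dy^2$ and
\begin{equation}\label{flatdistance}
 d_G(P(s),(t,y))=\sqrt{|t-s|^2+y^2}.
\end{equation}
\end{lemma}

\begin{proof}
Choose tubular coordinates $(t,r)$ with $P(t)=(t,0)$ such that, along $P$, the vector $\partial_r$ is annihilated by the Legendre transform of $\dot P$. Let $F_0$ be the norm $F$ at a point of $P$. Then
\[
 F_0(v_t,0)=|v_t|\le F_0(v_t,v_r).
\]
By convexity, $F_0(v_t,\kappa v_r)\le F_0(v)$ for $0\le\kappa\le1$. Since $F_0(0,v_r)\le2F_0(v)$, for any $\eps'>0$ we obtain
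\begin{equation}\label{squeeze}
 F_0(v_t,\kappa v_r)\le(1+2\eps')F_0(v)\qquad\text{for }0\le\kappa\le1+\eps'.
\end{equation}

Given $\eps'$ and a small $r_1>0$, there exist $r_0>0$ and a smooth odd function $\chi$ such that $\chi=0$ on $[0,r_0]$, $\chi(r)=r$ for $r\ge r_1$, and $0\le\chi'\le1+\eps'$. Define $\sigma:S^2\to S^2$ by $\sigma(t,r)=(t,\chi(r))$ for $|r|\le r_1$, and by the identity elsewhere. By \eqref{squeeze} and the continuity of $F$, we have $\sigma^*F\le(1+\eps/2)F$ if $\eps'$ and $r_1$ are small.

Fix a smooth function $\rho$ on $S^2$ equal to $r$ for $|r|\le r_0$, and set $y=\delta\rho$. Here $\delta>0$ is so small that $|dy|\le\eps F/2$ and $\delta r_0/2\le\eps$. Then
\[
 G_0:=\sqrt{(\sigma^*F)^2+dy^2}\le(1+\eps)F,
\]
and $G_0^2=dt^2+dy^2$ for $|r|\le r_0$. Take a function $\psi:S^2\to[0,1]$ supported in $\{|r|<r_0\}$ and equal to $1$ on $\{|r|\le r_0/2\}$. The formula
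\[
 G^2=\psi\,G_0^2+(1-\psi)(1+\eps)^2F^2
\]
defines a smooth, strongly convex, reversible metric with $G_0\le G\le(1+\eps)F$. Our neighborhood is $\{|r|\le r_0/2\}$, so that $3\eta=\delta r_0/2$.

Let $c$ be any path in $S^2$ from $P(s)$ to a point $(t,y)$ of this neighborhood. The path $\sigma\circ c$ joins $P(s)$ to $P(t)$, so its $F$-length is at least $|t-s|$. By Minkowski's inequality, the $G_0$-length of $c$ is at least $\sqrt{|t-s|^2+y^2}$. A straight segment in the collar has exactly this $G$-length.
\end{proof}

Setting $y=0$ in \eqref{flatdistance} shows that $P$ is an isometric circle for $G$. For the rest of the section geodesics and lengths refer to $G$.

\subsection{No breaking and no crossing}

\begin{defn}
Let $s\in\T$ and $x\notin P$. A fast ray from $s$ to $x$ is a unit speed geodesic from $P(s)$ to $x$ whose length is
\[
 f_s(x):=d_G(P(s),x).
\]
We denote by $M(s,x)\subset\partial D_G\cap T^*_xS^2$ the set of Legendre transforms of the terminal velocities of all fast rays from $s$ to $x$.
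\end{defn}

The set $M(s,x)$ is non-empty. It depends upper semicontinuously on $x$, because limits of minimizers are minimizers. If the Lipschitz function $f_s$ is differentiable at $x$ then $M(s,x)=\{df_s(x)\}$. We will repeatedly use that a minimizing path is a smooth geodesic.

\begin{lemma}\label{nocross}
A fast ray meets $P$ only at its initial point. Two fast rays to $x$, from $s$ and from $s'\ne s$, meet only at $x$ and have different terminal velocities.
\end{lemma}

\begin{proof}
Suppose that a fast ray from $s$ returns to $P$ at a point $P(t)$. Then $t\ne s$, since the ray is minimizing. Replace the part before $P(t)$ by a shortest arc of $P$. The new path is still minimizing, so it is a smooth geodesic containing an arc of $P$. It therefore stays in $P$, which contradicts $x\notin P$.

Consequently a fast ray is recovered from its terminal velocity, by following the geodesic backwards until it first meets $P$. So rays from $s$ and $s'$ have different terminal velocities.

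Suppose that they meet at a point $z\ne x$. Then $z\notin P$, by the first assertion. Follow the first ray up to $z$ and the second one from $z$ to $x$. This path is minimizing, hence smooth at $z$. So the two rays coincide after $z$ and have the same terminal velocity, a contradiction.
\end{proof}

\begin{lemma}\label{monotone}
Fix $x\notin P$. Every selection $s\mapsto p(s,x)\in M(s,x)$ is injective and cyclically monotone. The set $M(s,x)$ is a single point for all but countably many $s$.
\end{lemma}

\begin{proof}
Injectivity is contained in Lemma~\ref{nocross}. Consider fast rays to $x$ from three distinct parameters. They lie in the closed disk bounded by $P$ which contains $x$. They meet its boundary only at their initial points, and they are disjoint except at $x$, where their directions differ. By the Jordan curve theorem, the cyclic order of these directions is that of the initial points along the boundary of the disk. The Legendre transform is a homeomorphism of circles, so the first assertion follows.

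Fix one selection. Being cyclically monotone, it is continuous outside a countable set. It remains cyclically monotone if its value at one parameter $s$ is replaced by any other element of $M(s,x)$. Hence $M(s,x)$ lies between its one-sided limits at $s$, and is a single point wherever the selection is continuous.
\end{proof}

\subsection{End of the proof of Theorem~\ref{graphs}}

Choose $n$ so large that $k_n*|\cdot|$ differs from $|\cdot|$ by at most $\eps$ on $\T$, and define
\[
 \hat u_s(x)=\int_\T k_n(s-\tau)f_\tau(x)\,d\tau .
\]
This is a trigonometric polynomial of degree at most $n$ in $s$. Its coefficients are Lipschitz functions of $x$.

\medskip

\noindent{\bf STEP 1:} The coefficients are of class $C^1$ on $S^2\setminus P$. For $x\notin P$ the curve $s\mapsto d\hat u_s(x)$ is an oval contained in $D_G$.

\begin{proof}[Proof of STEP 1]
By the theorems of Rademacher and Fubini, the distributional differential of $x\mapsto\int e^{im\tau}f_\tau(x)\,d\tau$ is
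\begin{equation}\label{coefficient}
 x\mapsto\int_\T e^{im\tau}p(\tau,x)\,d\tau .
\end{equation}
By Lemma~\ref{monotone} this integral does not depend on the selection. Let $x_k\to x\notin P$. By upper semicontinuity, $p(\tau,x_k)\to p(\tau,x)$ whenever $M(\tau,x)$ is a single point, hence for almost every $\tau$. Dominated convergence shows that \eqref{coefficient} is continuous.

This proves the first assertion, and also the formula $d\hat u_s(x)=(k_n*p(\cdot,x))(s)$. The second assertion now follows from Lemma~\ref{monotone} and Corollary~\ref{ovals}.
\end{proof}

\noindent{\bf STEP 2:} For $0<|y|\le3\eta$ we have $\hat u_s(t,y)=U(t-s,|y|)$, where $U$ is smooth and $\big|U(\theta,y)-|\theta|\big|\le2\eps$.

\begin{proof}[Proof of STEP 2]
By \eqref{flatdistance} the formula holds with
\[
 U(\theta,y)=\int_{-\pi}^{\pi}k_n(\theta-\tau)\sqrt{\tau^2+y^2}\,d\tau ,
\]
which is smooth for $y>0$. The estimate follows from $0\le\sqrt{\tau^2+y^2}-|\tau|\le3\eta\le\eps$ and the choice of $n$.
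\end{proof}

Consider the compact set obtained from $S^2$ by removing the collar $\{|y|<2\eta\}$. The coefficients of $\hat u$ are $C^1$ on this set and smooth near its boundary. Approximate them there in the $C^1$-topology by smooth functions, without changing them near the boundary or in the collar. Call the result $u$.

The curves $s\mapsto du_s(x)$ are then $C^2$-close to the curves $s\mapsto d\hat u_s(x)$, uniformly in $x$. Being an oval is an open condition in the $C^2$-topology. Moreover, the compact set $D_G$ lies in the open set $W$, since $G\le(1+\eps)F$. Thus (1) holds if the approximation is good enough. Properties (2) and (3) follow from the two steps, because $D_G$ is the Euclidean unit disk over the collar. Theorem~\ref{graphs} is proved.

\section{An integrable domain}\label{integrable}

In this section we prove Theorem~\ref{tori}. Let $u$ be given by Theorem~\ref{graphs}. We decompose $S^2$ into the band $N=\{|y|\le\eta\}$ and two closed disks $C_+$ and $C_-$, with boundaries $\{y=\eta\}$ and $\{y=-\eta\}$.

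\subsection{Joining the hemispheres}

For $x\notin P$ let $\Gamma^0_x$ be the compact convex region bounded by the oval $s\mapsto du_s(x)$. Set
\[
 \bar u=\frac1{2\pi}\int_\T u_s\,ds .
\]
The covector $d\bar u(x)$ is the mean of the oval, so it is an interior point of $\Gamma^0_x$.

For $0<|y|\le2\eta$ we use the fiber coordinates $(p_t,p_y)$. In these coordinates $\Gamma^0$ and $d\bar u$ depend only on $y$, and we write $\Gamma^0(y)$ and $d\bar u(y)$. The reflection $p_y\mapsto-p_y$ exchanges $\Gamma^0(y)$ and $\Gamma^0(-y)$. The form $d\bar u$ has no $dt$-component.

The $p_t$-coordinate along the oval is $\partial_\theta U$. Since
\[
 U(\pm\pi,y)-U(0,y)\ge\pi-4\eps,
\]
the mean value theorem shows that
\begin{equation}\label{width}
 \text{the projection of $\Gamma^0(y)$ to the $p_t$-axis contains }[-1+2\eps,1-2\eps].
\end{equation}

Choose smooth functions $\tilde y:[-\eta,\eta]\to[\eta/2,\eta]$ and $\phi:[-\eta,\eta]\to[0,1]$ as follows. Near $\pm\eta$ we ask that $\tilde y=|y|$. We also ask that $\phi=1$ near $\eta$ and $\phi=0$ near $-\eta$. Over $C_\pm$ put $\Gamma_x=\Gamma^0_x$ and $b=d\bar u$. Over $N$ put
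\[
 \Gamma=\phi\,\Gamma^0(\tilde y)+(1-\phi)\,\Gamma^0(-\tilde y),\qquad
 b=\phi\,d\bar u(\tilde y)+(1-\phi)\,d\bar u(-\tilde y),
\]
where the first sum is a Minkowski sum.

A Minkowski combination of regions bounded by ovals is again such a region, and it depends smoothly on the data. So $\Gamma_x$ is a smooth family, over all of $S^2$, of regions bounded by ovals, and $b_x$ is an interior point of $\Gamma_x$. Over $N$ the region $\Gamma$ is independent of $t$, lies in the unit disk and satisfies \eqref{width}. In particular $\Gamma_x\subset W$ for every $x$. The form $b$ is closed, since on $N$ it is a function of $y$ times $dy$. Hence it is exact.

Let $H(x,\cdot)$ be the gauge function of
\[
 K_x:=\Gamma_x-b_x .
\]
Then $H$ is smooth and positive on $T^*S^2\setminus0$, and assertion (1) of Theorem~\ref{tori} holds. Over $N$ the regions $K_x$ also satisfy \eqref{width}, because $b$ has no $dt$-component.

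\subsection{The first integral}

Over $C=C_\pm$ consider the functions
\[
 v(s,x)=v_s(x)=u_s(x)-\bar u(x),\qquad w(s,x)=w_s(x)=\partial_sv_s(x).
\]
The oval $s\mapsto dv_s(x)$ parametrizes $\partial K_x$ and surrounds the origin. It is therefore transverse to the rays from the origin, that is,
\begin{equation}\label{independent}
 dv_s\wedge dw_s\ne0\quad\text{on }C,\ \text{for every }s.
\end{equation}
It follows that $(h,s,x)\mapsto(x,h\,dv_s(x))$ is a diffeomorphism from $(0,\infty)\times\T\times C$ onto $T^*C\setminus0$, under which $H=h$. Define $J=-hw$. Then
\begin{equation}\label{normalform}
 \lambda=h\,(dv-w\,ds)=H\,dv+J\,ds .
\end{equation}
By \eqref{independent} the functions $(H,v,J,s)$ are local coordinates, and by \eqref{normalform} they are Darboux coordinates. So over $C$ the functions $H$ and $J$ Poisson commute and have independent differentials.

Near $\partial C$ we have $v_s(t,y)=V(t-s,|y|)$, where $V$ is $U$ minus its mean in $\theta$. Thus $w=-\partial_\theta V$, and
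\[
 J=h\,\partial_\theta V=p_t\quad\text{near }\partial C.
\]
We may therefore extend $J$ smoothly over $N$ by $J=p_t$. This function commutes with $H$ over $N$, where $H$ is independent of $t$. Clearly $J$ is homogeneous of degree one.

\subsection{The invariant tori}

From now on we write $V(\theta)$ for $V(\theta,\eta)$. The derivative $V'$ is a linear coordinate along an oval. It therefore has exactly two critical points, a minimum and a maximum. Denote its maximal value by $m$.

For $\min V'<j<m$ the set $\{V'>j\}\subset\T$ is an interval $(\theta_1,\theta_2)$, and $V''\neq0$ at both endpoints. We regard $\theta_1<\theta_2<\theta_1+2\pi$ as real numbers depending continuously on $j$. By \eqref{width}, this applies to every $j$ with $|j|<1-2\eps$.

\begin{lemma}\label{arcs}
Let $\min V'<j<m$ and $s\in\T$. The set $\{x\in C:-w_s(x)=j\}$ is a single arc, transverse to $\partial C$, whose endpoints are at $t=s+\theta_1$ and $t=s+\theta_2$.
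\end{lemma}

\begin{proof}
By \eqref{independent}, $w_s$ has no critical points. Its boundary values are $-V'(t-s)$. Hence the level set is a compact $1$-manifold, transverse to $\partial C$, with exactly these two boundary points. A closed component would bound a disk in $C$, and this disk would contain an interior extremum of $w_s$.
\end{proof}

Let $|j|<1-2\eps$. By Lemma~\ref{arcs}, the part of $L_j$ over $C_\pm$ is a bundle of arcs over the circle of parameters $s$. It has two boundary circles, given by $t-s=\theta_1$ and $t-s=\theta_2$. So it is an annulus.

Over $N$ the line $p_t=j$ meets $\partial K_x$ transversely in two points, by \eqref{width}. So this part of $L_j$ consists of two annuli
\[
 \{p_t=j,\ p_y=p^+(y)\}\quad\text{and}\quad\{p_t=j,\ p_y=p^-(y)\},\qquad 0<p^+-p^-\le2.
\]
Along them $\partial H/\partial p_y\ne0$, so $dH$ and $dJ$ are independent.

The four annuli are joined cyclically. Thus $L_j$ is a compact connected regular level of two commuting functions, hence a torus. This proves assertion (2) of Theorem~\ref{tori}.

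\subsection{The periods}

Let $\alpha_j$ be the loop $t\mapsto(t,0,j,p^+(0))$, in the coordinates $(t,y,p_t,p_y)$. Then $\int_{\alpha_j}\lambda=2\pi j$. In $T^*S^2\setminus0$ this loop is homotopic to the Legendre transform of $\dot P$. The latter is not contractible, because its preimage under $\Pi$ is connected, as we saw in the proof of Proposition~\ref{cylinder}.

Next we define a path $\nu_j^\pm$ in $L_j$ over $C_\pm$. It starts over the point of $\partial C_\pm$ with $t=0$, at the covector with $t-s=\theta_1$. It first follows the arc of Lemma~\ref{arcs}, with $s=-\theta_1$ fixed, and reaches the circle $t-s=\theta_2$ at $t=\theta_2-\theta_1$. It then moves along this circle, letting the real variable $t$ decrease from $\theta_2-\theta_1$ to $0$. The path $\nu^\pm_j$ is defined, and depends continuously on $j$, for all $\min V'<j<m$.

The fibers of $K$ over $\partial C_+$ and over $\partial C_-$ are mirror images of each other. So one of the paths $\nu_j^\pm$ goes from the annulus $p^+$ to the annulus $p^-$, and the other goes from $p^-$ to $p^+$. Join them by the two segments $\{t=0\}$ in these annuli, and call the resulting loop $\beta_j$. It meets $\alpha_j$ once and transversely, so $\alpha_j,\beta_j$ is a basis of $H_1(L_j)$.

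\begin{lemma}
The loop $\beta_j$ is contractible in $T^*S^2\setminus0$.
\end{lemma}

\begin{proof}
Let $j'$ increase from $j$ to $m$. Then $\theta_1$ and $\theta_2$ tend to the same point. Since $w_s$ has no critical points, $-w_s$ attains its maximum $m$ at just one point of $C_\pm$, which lies on the boundary. Hence the paths $\nu^\pm_{j'}$ shrink to a point.

Meanwhile their endpoints sweep out the arc $\partial K\cap\{p_t\ge j\}$ in the fiber over $(0,\pm\eta)$. So $\nu_j^\pm$ is homotopic to this arc, with fixed endpoints. It follows that $\beta_j$ is homotopic to the boundary of
\[
 \{t=0,\ |y|\le\eta,\ H=1,\ p_t\ge j\},
\]
and this set is a disk in $T^*S^2\setminus0$.
\end{proof}

\begin{lemma}
$\big|\int_{\beta_j}\lambda-2\pi(1-j)\big|\le10\eps$.
\end{lemma}

\begin{proof}
By \eqref{normalform}, the first part of $\nu_j^\pm$ contributes $V(\theta_2)-V(\theta_1)$. The second part contributes $-j(\theta_2-\theta_1)$. Since $(\theta_1,\theta_2)$ is the set where $V'>j$, we get
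\[
 \int_{\nu_j^\pm}\lambda=\max_{\theta\le\theta'\le\theta+2\pi}\big(V(\theta')-V(\theta)-j(\theta'-\theta)\big).
\]
If $V$ is replaced by the periodic function $|\theta|$, whose derivative is $1$ on $(0,\pi)$ and $-1$ on $(-\pi,0)$, then this maximum equals $\pi(1-j)$. Up to an additive constant, $V$ differs from $|\theta|$ by at most $2\eps$. Therefore
\[
 \Big|\int_{\nu_j^\pm}\lambda-\pi(1-j)\Big|\le4\eps .
\]
The two segments over $N$ together contribute $\pm\int_{-\eta}^{\eta}(p^+-p^-)\,dy$, which is at most $4\eta\le2\eps$ in absolute value.
\end{proof}

The proof of Theorem~\ref{tori} is complete.

\section{Embedding the ball}\label{ball}

In this section we prove Theorem~\ref{thmball}. By \eqref{equivariance} we may rescale $F$ so that $\ell=\pi$. Fix $0<\eps<1/100$, let $b$, $H$ and $J$ be given by Theorem~\ref{tori}, and put
\[
 A=\{H<1\}\subset T^*S^2\setminus0 .
\]
We proceed in three steps.

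\medskip

\noindent{\bf STEP 1:} $\Pi^{-1}(A)\hookrightarrow X_{(1+\eps)^2F}$.

\begin{proof}[Proof of STEP 1]
Write $b=dg$. The fibers of $W$ are convex and contain both $0$ and $b_x$. So the graphs of $\tau b$, for $0\le\tau\le1$, form a compact subset of $W$. Multiply the pull-back of $g$ by a function which is compactly supported in $W$ and equal to $1$ near this subset. With the appropriate sign, the time-one map $\Psi:W\to W$ of the resulting Hamiltonian agrees with $(x,p)\mapsto(x,p-b_x)$ near the graph of $b$.

By assertion (1) of Theorem~\ref{tori}, the formula
\[
 (x,p)\mapsto\Psi(x,p+b_x)
\]
defines a symplectic embedding into $W$ of the union of $A$ and the zero section. This embedding is the identity near the zero section. Being injective, it maps $A$ into $W\setminus0$. It induces an isomorphism on fundamental groups, because loops in $A$ can be pushed radially towards the zero section. Hence it lifts to a symplectic embedding of $\Pi^{-1}(A)$ into $\Pi^{-1}(W\setminus0)\subset X_{(1+\eps)^2F}$.
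\end{proof}

Let $I(j)=\int_{\beta_j}\lambda$, and consider the curve
\[
 \gamma(j)=(\gamma_1(j),\gamma_2(j))=\big(I(j),\ I(j)+4\pi j\big),\qquad|j|<1-2\eps .
\]
Define
\[
 \Omega=\{h\gamma(j):0<h<1,\ |j|<1-2\eps\}.
\]

\medskip

\noindent{\bf STEP 2:} $\Omega\times\R^2/\Z^2\hookrightarrow\Pi^{-1}(A)$.

\begin{proof}[Proof of STEP 2]
Let $O=\{(h,hj):0<h<1,\ |j|<1-2\eps\}$. This is an open triangle. By homogeneity, the level of $(H,J)$ over $(h,hj)$ is the Lagrangian torus $hL_j$, and it is regular. So $(H,J)\circ\Pi$ restricts to a proper submersion
\[
 M:=\Pi^{-1}\big((H,J)^{-1}(O)\big)\to O,
\]
and $M\subset\Pi^{-1}(A)$.

Since $\alpha_j$ is non-contractible, $\Pi^{-1}(hL_j)$ is connected, hence a torus. Since $\beta_j$ is contractible, its first homology is identified with the subgroup generated by $\beta_j$ and $\beta_j+2\alpha_j$. The periods of $\lambda_0=\Pi^*\lambda$ on this basis are
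\[
 \Phi(h,hj)=h\gamma(j).
\]

We claim that $\Phi=(\Phi_1,\Phi_2)$ is injective. The difference $\Phi_2-\Phi_1$ equals $4\pi J$. By Theorem~\ref{actionangle}, $\Phi$ is a local diffeomorphism. So $\Phi_1$ has non-vanishing derivative along each segment $O\cap\{J=\text{const}\}$, and the claim follows. Theorem~\ref{actionangle} now identifies $M$ with $\Omega\times\R^2/\Z^2$.
\end{proof}

\noindent{\bf STEP 3:} $\Omega$ contains the triangle
\[
 \Delta=\{a_1>25\eps,\ a_2>25\eps,\ a_1+a_2<4\pi-25\eps\}.
\]

\begin{proof}[Proof of STEP 3]
By Theorem~\ref{tori}, each coordinate of $\gamma(j)$ differs by at most $10\eps$ from the corresponding coordinate of $(2\pi(1-j),2\pi(1+j))$. In particular,
\[
 \gamma_1+\gamma_2\ge4\pi-20\eps .
\]
Moreover, for $j$ close to $1-2\eps$ we have $\gamma_1<23\eps$ and $\gamma_2>4\pi-23\eps$.

Let $(a_1,a_2)\in\Delta$. For such $j$,
\[
 a_1\gamma_2-a_2\gamma_1>25\eps(4\pi-23\eps)-23\eps(4\pi-25\eps)>0 .
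\]
In the same way, this expression is negative for $j$ close to $-1+2\eps$. So it vanishes for some $j$. For that $j$ we have $(a_1,a_2)=h\gamma(j)$ with
\[
 h=\frac{a_1+a_2}{\gamma_1+\gamma_2}\in(0,1). \qedhere
\]
\end{proof}

The triangle $\Delta$ has legs of length $4\pi-75\eps$. Theorem~\ref{traynor} and the three steps give
\[
 B(a)\hookrightarrow\Delta\times\R^2/\Z^2\hookrightarrow\Pi^{-1}(A)\hookrightarrow X_{(1+\eps)^2F}=(1+\eps)X_F
\]
for every $a<4\pi-75\eps$. After rescaling, $B(a)\hookrightarrow X_F$ whenever
\[
 a<(1+\eps)^{-2}(4\pi-75\eps).
\]
Since $\eps$ is arbitrary, Theorem~\ref{thmball} follows.

\end{document}
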